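\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\NN}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator*{\E}{\mathbb E}

\begin{document}

\title[Multiple averages along the primes on Gaussian systems]{The Furstenberg--Bergelson--Leibman Conjecture Along the Primes for Gaussian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a nilpotent group $G$ act on a Gaussian probability space, and let $g_1,\dots,g_k$ be polynomial sequences in $G$. We prove that, outside a single null set, the averages
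\[
\frac1N\sum_{n\le N}e^{2\pi i\theta(p_n)}f_1(g_1(p_n)x)\cdots f_k(g_k(p_n)x)
\]
converge for \emph{every} real polynomial $\theta$. Here $p_n$ is the $n$th prime, and the same holds with $n$ in place of $p_n$. For abelian $G$ the $f_j$ are arbitrary bounded functions. For $G$ of any step they are bounded, almost everywhere continuous functions of finitely many Gaussian variables. There is no restriction on $k$ or on the polynomials, and no hypothesis of ergodicity, mixing or decay of correlations.

The main ingredient is a bound for the metric entropy of modulated polynomial averages over the primes, valid in every unitary representation of a nilpotent group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{system} $(X,\nu,G)$ is a probability space together with a countable group $G$ of invertible measure-preserving transformations. A \emph{polynomial sequence} in $G$ is a sequence
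\[
g(n)=T_1^{P_1(n)}\cdots T_r^{P_r(n)},\qquad T_i\in G,\quad P_i\in\Z[n].
\]
Write $e(t)=e^{2\pi it}$, and let $p_n$ be the $n$th prime. Fornal, Fragkos, Krause, Lacey, Mousavi and Sun \cite{FFKLMS} recently carried the Wiener--Wintner theorem \cite{WW} over to the primes.

\begin{theorem}[\cite{FFKLMS}]\label{t:source}
Let $T$ preserve $\nu$ and let $f\in L^\infty(X)$. For almost every $x$, the averages $\frac1N\sum_{n\le N}e(\alpha p_n)f(T^{p_n}x)$ converge for all $\alpha\in\R$.
\end{theorem}

One would like the same conclusion for products of functions along polynomial orbits. Even without the primes and the modulation, this is the central problem of the subject. The Furstenberg--Bergelson--Leibman conjecture \cite{BL} asserts that
\[
\frac1N\sum_{n\le N}f_1(g_1(n)x)\cdots f_k(g_k(n)x)
\]
converges almost everywhere when $G$ is nilpotent, the $g_j$ are polynomial and the $f_j$ are bounded.

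We treat the three difficulties together for Gaussian systems. A system is \emph{Gaussian} if its $\sigma$-algebra is generated by a closed subspace $H\subset L^2(X;\R)$ which consists of centered Gaussian variables and is invariant under composition with $G$. Every centered stationary Gaussian field on $G$ gives such a system, as does every orthogonal representation of $G$. Call $f$ \emph{regular} if $f=F(\xi_1,\dots,\xi_m)$, where $\xi_i\in H$ and the bounded Borel function $F$ is continuous almost everywhere for the law of $(\xi_1,\dots,\xi_m)$.

\begin{theorem}\label{t:main}
Let $(X,\nu,G)$ be a Gaussian system with $G$ nilpotent. Let $g_1,\dots,g_k$ be polynomial sequences in $G$, and let $f_1,\dots,f_k$ be regular. There is a set $X_0$ of full measure such that, for every $x\in X_0$ and every $\theta\in\R[n]$, the limits
\begin{gather}
\lim_{N\to\infty}\frac1N\sum_{n\le N}e(\theta(n))\prod_{j=1}^kf_j(g_j(n)x),\label{e:integers}\\
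\lim_{N\to\infty}\frac1N\sum_{n\le N}e(\theta(p_n))\prod_{j=1}^kf_j(g_j(p_n)x)\label{e:primes}
\end{gather}
exist. If $G$ is abelian, both conclusions hold for arbitrary $f_j\in L^\infty(X)$. If $G$ has step two, the first one holds for arbitrary $f_j\in L^\infty(X)$.
\end{theorem}

For example, let $(\xi_m)_{m\in\Z^k}$ be a centered stationary Gaussian field with any covariance, and let $\mathbf e_1,\dots,\mathbf e_k$ be the standard basis. Almost surely, the averages of $e(\alpha p_n)\prod_{j}\operatorname{sgn}\xi_{p_n^2\mathbf e_j}$ converge for all $\alpha$.

We do not prove the conjecture for arbitrary systems, and Theorem \ref{t:main} does not contain Theorem \ref{t:source}. The regularity hypothesis can be dropped whenever the maximal inequality for a \emph{single} function along each $g_j$ is available, and this is how the last two assertions arise.

For polynomial functions of the Gaussian variables there is a quantitative statement: the averages are almost surely H\"older continuous with respect to their own $L^2$ distance. Let $\Lambda$ be the von Mangoldt function, and let $\Theta_D$ be the set of real polynomials of degree at most $D$ with zero constant term. For a sequence $(y_N)$ in a normed space, let $\JJ_\delta(y_N)$ be the supremum of those $J$ for which there are
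\[
N_1<N_1'\le N_2<N_2'\le\dots\le N_J<N_J'\quad\text{with}\quad\|y_{N_i}-y_{N_i'}\|>\delta\ \text{ for all }i.
\]

\begin{theorem}\label{t:holder}
Let $(X,\nu,G)$ and $g_1,\dots,g_k$ be as in Theorem \ref{t:main}, and let each $f_j$ be a polynomial in finitely many elements of $H$. Fix $w\in\{1,\Lambda\}$ and $D\ge1$, and put
\[
B_N^\theta(x)=\frac1N\sum_{n\le N}w(n)e(\theta(n))\prod_{j=1}^kf_j(g_j(n)x).
\]
There are $K\in L^2(X)$ and $C<\infty$ such that, for almost every $x$,
\begin{equation}\label{e:holder}
|B_N^\theta(x)-B_M^{\theta'}(x)|\le K(x)\,\|B_N^\theta-B_M^{\theta'}\|_{L^2(X)}^{1/2}\qquad(N,M\in\NN,\ \theta,\theta'\in\Theta_D),
\end{equation}
and
\begin{equation}\label{e:pointjump}
\sup_{\theta\in\Theta_D}\JJ_\delta\bigl(B_N^\theta(x)\bigr)\le C\bigl(1+K(x)/\delta\bigr)^C\qquad(\delta>0).
\end{equation}
\end{theorem}

\medskip
In norm, the conjecture is a theorem of Walsh \cite{Walsh}. Pointwise results for arbitrary systems cover one function when $G$ is abelian \cite{B89} or of step two \cite{IMMS}, two or three linear iterates of one transformation \cite{B90,OpenAI}, and commuting transformations along polynomials of distinct degrees \cite{KMT,KMPWW}. For the primes, see \cite{Wierdl,Trojan,KMTT}, and the double recurrence theorem of Fornal and Krause \cite{FK}.

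Other results restrict the system instead of the pattern. Polynomial iterates of one transformation are understood for $K$-systems \cite{DL}, and all polynomial patterns for nilsystems \cite{Leibman05}. Linear iterates of one transformation are understood for weakly mixing systems with singular spectrum \cite{Assani}, for distal systems \cite{HSY} and, very recently, for mixing systems \cite{OpenAI}. Gaussian systems can be weakly mixing, rigid and of zero entropy, with arbitrarily slow convergence in norm. They are also a natural place to look for counterexamples: without nilpotence, double averages on rigid Gaussian systems can diverge even weakly \cite{Austin}. To our knowledge, Theorem \ref{t:main} is new already for \eqref{e:integers} with $\theta=0$ and $G$ abelian.

\medskip
The proof begins with Wick's formula, which writes a product of Gaussian variables along the $g_j$ as a fixed linear image of \emph{one} orbit $U(n)v$ in a tensor power of $H$. Here $U$ is a polynomial sequence of unitary operators, in the sense of \S\ref{ss:poly}. These operators need not commute, so the spectral theorem does not apply. The following estimate takes its place. It involves no probability space.

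\begin{theorem}\label{t:hilbert}
Let $U$ be a sequence of unitary operators of degree at most $d$ on a Hilbert space, let $\|v\|\le1$, and let $D\ge1$. For $w\in\{1,\Lambda\}$ put
\[
A_{N,w}^\theta=\frac1N\sum_{n\le N}w(n)e(\theta(n))U(n).
\]
There is $C=C(d,D)$ such that the following hold for $0<\delta<1/2$.
\begin{enumerate}
\item[(i)] For each $\theta\in\Theta_D$, we have $\JJ_\delta(A_{N,w}^\theta v)\le C\delta^{-C}$.
\item[(ii)] The set $\{A^\theta_{N,w}v:N\in\NN,\ \theta\in\Theta_D\}$ can be covered by $C\delta^{-C}$ balls of radius $\delta$ if $w=1$. If $w=\Lambda$, it can be covered by $\exp(O_{d,D,\epsilon}(\delta^{-\epsilon}))$ such balls, for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

For $w=1$ we use the degree reduction of Walsh \cite{Walsh}, run greedily from the largest scale to the smallest so that all losses are polynomial. This shows that polynomially many phases account for the large modulated averages at all scales at once. To reach the primes we follow \cite{KMTT,FFKLMS,FK} and replace $\Lambda$ by its Heath-Brown model. Theorem \ref{t:holder} then follows from hypercontractivity and Dudley's chaining \cite{Dudley}.

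The link between ergodic averages, metric entropy and Gaussian processes is due to Bourgain \cite{B88}, who used it to disprove convergence. Talagrand \cite{Tal} bounded the entropy of the ordinary averages of a single unitary operator. Theorem \ref{t:hilbert} is a polynomial, nilpotent and modulated version of such a bound, and we use it in the direction opposite to Bourgain's.

\subsection{Notation}
We write $[N]=\{1,\dots,N\}$, and $\E$ denotes the average over a finite set. The M\"obius, totient and divisor functions are $\mu,\varphi,\tau$. The Ramanujan sum and the Heath-Brown model \cite{HB} are
\[
c_q(n)=\sum_{a\in[q],\ (a,q)=1}e(an/q),\qquad\Lambda_{\le Q}=\sum_{q\le Q}\frac{\mu(q)}{\varphi(q)}c_q.
\]
The notations $Y\lesssim Z$ and $Y=O(Z)$ mean $|Y|\le CZ$. The constant $C$ may change from line to line and may depend on the degrees $d,D,s$. Constants that involve $\Lambda$ are ineffective, because they rest on Siegel's theorem.

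\subsection{Gowers Norms and Polynomial Sequences}\label{ss:poly}
For finitely supported $u\colon\Z\to\mathbb C$, put $\triangle_hu(n)=u(n+h)\overline{u(n)}$ and
\[
\|u\|_{U^s(\Z)}^{2^s}=\sum_{n,h_1,\dots,h_s}\triangle_{h_1}\cdots\triangle_{h_s}u(n),\qquad
\|u\|_{U^s[N]}=\frac{\|u\mathbf 1_{[N]}\|_{U^s(\Z)}}{\|\mathbf 1_{[N]}\|_{U^s(\Z)}}.
\]
These are norms for $s\ge2$, and $\|\mathbf 1_{[N]}\|_{U^s(\Z)}^{2^s}$ is comparable to $N^{s+1}$. By H\"older's inequality,
\begin{equation}\label{e:UL}
\|u\|_{U^s[N]}^{2^s}\lesssim\E_{n\in[N]}|u(n)|^{2^s}.
\end{equation}

For a sequence $U$ with values in a group, put $\partial_hU(n)=U(n+h)U(n)^{-1}$. We say that $U$ has \emph{degree at most $d$} if $\partial_{h_1}\cdots\partial_{h_{d+1}}U$ is identically the identity for all $h_1,\dots,h_{d+1}\in\Z$. Degree at most $0$ means constant. The property is preserved by translation, homomorphisms, direct sums and tensor products. If $U$ is unitary of degree at most $d$ and $\theta\in\Theta_D$, then $e(\theta)U$ has degree at most $\max(d,D)$.

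We use the theorem of Leibman \cite{Leibman02} that, in a nilpotent group, the sequences of finite degree form a group under pointwise multiplication. In particular, polynomial sequences, their products and their inverses have finite degree.

\begin{lemma}\label{l:vdc}
If $U$ is unitary of degree at most $d$, then for every $u\colon[N]\to\mathbb C$,
\[
\Bigl\|\E_{n\in[N]}u(n)U(n)\Bigr\|\lesssim\|u\|_{U^{d+1}[N]}.
\]
\end{lemma}

\begin{proof}
Extend $u$ by zero and let $S=\sum_nu(n)U(n)$. It suffices to show that
\[
\|S\|^{2^{d+1}}\le(2N)^{2^{d+1}-d-2}\|u\|_{U^{d+1}(\Z)}^{2^{d+1}}.
\]
For $d=0$ this is an identity. In general $SS^*=\sum_{|h|<N}S_h$, where $S_h=\sum_n\triangle_hu(n)\,\partial_hU(n)$. Thus $\|S\|^{2^{d+1}}\le(2N)^{2^d-1}\sum_h\|S_h\|^{2^d}$, and we apply the case $d-1$ to each $S_h$.
\end{proof}

\section{$U^s$ Norms of the von Mangoldt Function and its Models}

Estimates of the following kind appear in \cite{FFKLMS} for $s=3$ and in \cite{FK} for general $s$. We need only some power of $Q$, which permits a short deduction from the work of Leng.

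\begin{proposition}\label{p:HB}
Let $s\ge2$, $A>0$, $N\ge3$ and $z=\exp((\log N)^{1/10})$. For $1\le Q<z$,
\[
\|\Lambda-\Lambda_{\le Q}\|_{U^s[N]}\lesssim_A Q^{-2^{-s-1}}+(\log N)^{-A}.
\]
\end{proposition}

\begin{proof}
We may assume that $N$ is large. Let $P=\prod_{p<z}p$, and let
\[
\Lambda_{\mathrm{Cr}}(n)=\prod_{p<z}\frac{p}{p-1}\mathbf 1_{p\nmid n}=\prod_{p<z}\Bigl(1-\frac{c_p(n)}{p-1}\Bigr)=\sum_{q\mid P}\frac{\mu(q)}{\varphi(q)}c_q(n)
\]
be the Cram\'er model. It is known that
\begin{equation}\label{e:leng}
\|\Lambda-\Lambda_{\mathrm{Cr}}\|_{U^s[N]}\lesssim_A(\log N)^{-A}.
\end{equation}
Indeed, Leng \cite{Leng} proves a quasipolynomial bound for the distance from $\Lambda$ to the Siegel model. Tao and Ter\"av\"ainen \cite{TT} bound the distance from that model to $\Lambda_{\mathrm{Cr}}$ by a negative power of the exceptional modulus, to which Siegel's theorem applies.

Since $Q<z$, we have $\Lambda_{\mathrm{Cr}}-\Lambda_{\le Q}=u_1+u_2$. Here $u_1$ collects the divisors $q$ of $P$ with $Q<q\le R$, and $u_2$ those with $q>R$, where $R=N^{2^{-s-2}}$.

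For squarefree $q$ we have $|c_q(n)|/\varphi(q)=\prod_{p\mid q,\,p\nmid n}(p-1)^{-1}\le1$. Put $\sigma=1/\log z$, so that $p^\sigma\le3$ for $p<z$. Rankin's trick gives
\[
|u_2(n)|\le R^{-\sigma}\prod_{p\mid n}4\ \prod_{p<z}\Bigl(1+\frac3{p-1}\Bigr)\lesssim R^{-\sigma}\tau(n)^2(\log N)^3.
\]
Every moment of $\tau$ on $[N]$ is at most a power of $\log N$, while $R^{-\sigma}=\exp(-2^{-s-2}(\log N)^{9/10})$. By \eqref{e:UL}, $\|u_2\|_{U^s[N]}\lesssim_A(\log N)^{-A}$.

Now expand $\|u_1\|_{U^s[N]}^{2^s}$ as a sum over at most $R^{2^s}$ tuples $(q_\omega)_{\omega\in\{0,1\}^s}$. Up to sign, each term is the average of
\begin{equation}\label{e:cube}
\prod_\omega\frac{c_{q_\omega}(n+\omega\cdot h)}{\varphi(q_\omega)}
\end{equation}
over the lattice points $(n,h)$ of a convex subset of $[-N,N]^{s+1}$, and there are $\gtrsim N^{s+1}$ such points. The function \eqref{e:cube} is bounded by $1$ and has a period at most $R^{2^s}$ in each variable. Tiling by period cubes, we may replace its average by its mean over a period, at a cost $O(R^{2^s}/N)$. The total cost is $O(N^{-1/2})$.

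By the Chinese remainder theorem, the mean over a period is $\prod_pm_p(S_p)$, where $S_p=\{\omega:p\mid q_\omega\}$ and
\[
m_p(S)=\E_{(n,h)\in(\Z/p\Z)^{s+1}}\prod_{\omega\in S}\frac{c_p(n+\omega\cdot h)}{p-1}.
\]
We have $m_p(\emptyset)=1$, and $m_p(S)=0$ if $|S|=1$. Any two of the forms $n+\omega\cdot h$ are independent and uniform modulo $p$, and $|c_p|/(p-1)$ has mean $2/p$. Hence $|m_p(S)|\le4p^{-2}$ if $|S|\ge2$. Every tuple satisfies $1\le Q^{-1/2}\prod_\omega q_\omega^{2^{-s-1}}$, so
\[
\|u_1\|_{U^s[N]}^{2^s}\lesssim N^{-1/2}+Q^{-1/2}\prod_p\bigl(1+O(p^{1/2}p^{-2})\bigr)\lesssim Q^{-1/2}.\qedhere
\]
\end{proof}

\section{Metric Entropy of Unitary Polynomial Averages}

In this section we prove Theorem \ref{t:hilbert}. Until the last subsection $w=1$, and we write
\[
A_N^\theta(U)=\E_{n\in[N]}e(\theta(n))U(n),
\]
omitting $U$ when it is clear. We use two elementary facts. First,
\begin{equation}\label{e:lip}
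\|A_N^\theta-A_{N'}^\theta\|\le2(N-N')/N\qquad(N'\le N).
\end{equation}
Second, for $0<\eta<1$, the integers of an interval $[M,LM]$ contain an \emph{$\eta$-grid} of size $O(\eta^{-1}\log 2L)$. By this we mean a subset such that each integer $N$ of the interval satisfies $N'\le N\le(1+\eta)N'$ for some $N'$ in the subset.

\subsection{Lowering the Degree}
For $d,D\ge0$, let $\UU_{d,D}$ be the class of finite direct sums of sequences $e(\xi(n))W(n)$, where $\xi\in\Theta_D$ and $W$ is unitary of degree at most $d$. Since $\Theta_0=\{0\}$, the class $\UU_{d,0}$ consists of the unitary sequences of degree at most $d$.

\begin{lemma}\label{l:reduce}
Let $d\ge1$, let $U\in\UU_{d,D}$ act on $\HH$, and let $\|v\|\le1$, $0<\eta<1/2$ and $N_*\in\NN$. There is an integer $0\le L\le\eta^{-2}$, and for each $a\in[L]$ there are an integer $M_a\le N_*$, a sequence $U_a\in\UU_{d-1,D}$ on a Hilbert space $\HH_a$, a unit vector $v_a\in\HH_a$ and a contraction $\Pi_a\colon\HH_a\to\HH$, with the following property. If $N\le N_*$ lies in none of the intervals $[\eta^2M_a,M_a]$, then
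\begin{equation}\label{e:reduce}
\Bigl\|A_N^\theta(U)v-\eta\sum_{a:\,M_a>N}\Pi_aA_N^\theta(U_a)v_a\Bigr\|\le3\eta\qquad\text{for all }\theta\in\Theta_D.
\end{equation}
\end{lemma}

\begin{proof}
Start with $u=v$, and go through $M=N_*,N_*-1,\dots,1$. At the scale $M$, as long as some $\theta\in\Theta_D$ has $\|A_M^\theta u\|>\eta$, put $h=A_M^\theta u/\|A_M^\theta u\|$, record the triple $(M,\theta,h)$, and replace $u$ by $u-\eta(A_M^\theta)^*h$. Each replacement lowers $\|u\|^2$ by more than $2\eta^2-\eta^2$. So we record $L\le\eta^{-2}$ triples $(M_a,\theta_a,h_a)$ in all. When the scale $N$ is finished, we have
\begin{equation}\label{e:greedy}
\Bigl\|A_N^\theta v-\eta\sum_{a:\,M_a\ge N}A_N^\theta(A_{M_a}^{\theta_a})^*h_a\Bigr\|\le\eta\qquad\text{for all }\theta\in\Theta_D.
\end{equation}

If $N$ is as in the statement, then $M_a\ge N$ forces $N<\eta^2M_a$. In
\[
A_N^\theta(A_{M_a}^{\theta_a})^*h_a=\E_{n\in[N]}\E_{m\in[M_a]}e(\theta(n)-\theta_a(m))U(n)U(m)^{-1}h_a
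\]
we may therefore replace $m$ by $m+n$, with an error of norm at most $2N/M_a\le2\eta^2$. The resulting expression is $\Pi_aA_N^\theta(U_a)v_a$, where $\HH_a=\HH^{M_a}$ and
\begin{gather*}
U_a(n)=\bigoplus_{m\in[M_a]}e(-\theta_a(n+m))\,U(n)U(n+m)^{-1},\\
v_a=M_a^{-1/2}(h_a,\dots,h_a),\qquad\Pi_a\bigl((y_m)_m\bigr)=M_a^{-1/2}\sum_my_m.
\end{gather*}
If $W$ has degree at most $d$, then $W(n)W(n+m)^{-1}=\partial_{-m}W(n+m)$ has degree at most $d-1$. The constant terms of the phases can be absorbed into this factor, so $U_a\in\UU_{d-1,D}$. The errors contribute at most $\eta\cdot L\cdot2\eta^2\le2\eta$ to \eqref{e:greedy}, which proves \eqref{e:reduce}.
\end{proof}

\begin{proposition}\label{p:jump}
If $U$ is unitary of degree at most $d$ and $\|v\|\le1$, then $\JJ_\delta(A_N^0(U)v)\le C\delta^{-C}$ for $0<\delta<1/2$.
\end{proposition}

\begin{proof}
We induct on $d$. For $d=0$ the sequence is constant. For $d\ge1$, fix a finite family of $\delta$-jumps inside $[N_*]$, and apply Lemma \ref{l:reduce} with $D=0$ and $\eta=\delta/10$. Split $[N_*]$ into at most $2L+1$ intervals, on each of which the truth of every condition $N<\eta^2M_a$ and $N\le M_a$ is constant. At most $2L$ jumps have their ends in different intervals.

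An interval contained in some $[\eta^2M_a,M_a]$ carries total variation $O(\log(1/\eta))$, by \eqref{e:lip}. So it contains $O(\delta^{-1}\log(1/\delta))$ jumps. On any other interval, \eqref{e:reduce} holds with a fixed set of indices $a$. A jump from $N$ to $N'$ there gives
\[
\eta\sum_a\|A_N^0(U_a)v_a-A_{N'}^0(U_a)v_a\|>\delta-6\eta=4\eta,
\]
so it is an $\eta^2$-jump of one of the $L$ sequences $A_N^0(U_a)v_a$. The inductive hypothesis bounds the number of these.
\end{proof}

Applied to $e(\theta)U$, this proves Theorem \ref{t:hilbert}(i) for $w=1$.

\subsection{Locating the Large Phases}
Let $D\ge1$. We identify $\theta\in\Theta_D$ with its vector of coefficients in $\T^D$. For $\lambda\ge1$, let $\mathcal B_N(\lambda)$ be the image in $\T^D$ of the box $\{|\beta_j|\le\lambda N^{-j},\ j\in[D]\}$. Put $S_N(\theta)=\E_{n\in[N]}e(\theta(n))$. We use Weyl's inequality in the following form \cite[Proposition 4.3]{GT}. For $0<\eta<1/2$ there are $\lambda\le C\eta^{-C}$ and a set $\mathcal R\subset\T^D$ of at most $\lambda$ rational points such that, for all $N$,
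\begin{equation}\label{e:weyl}
|S_N(\theta)|\ge\eta\quad\Longrightarrow\quad\theta\in\mathcal R+\mathcal B_N(\lambda).
\end{equation}

At a single scale no structure is needed.

\begin{lemma}\label{l:single}
Let $y_1,\dots,y_N$ be vectors of norm at most $1$ in a Hilbert space, and let $0<\delta<1/2$. There are $\lambda\le C\delta^{-C}$ and $\Xi\subset\T^D$ with $|\Xi|\le\lambda$ such that $\|\E_{n\in[N]}e(\theta(n))y_n\|>\delta$ implies $\theta\in\Xi+\mathcal B_N(\lambda)$.
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_L$ be phases whose averages have norm greater than $\delta$, with $|S_N(\theta_i-\theta_j)|\le\delta^2/2$ for $i\ne j$. For suitable unit vectors $h_i$, the Cauchy--Schwarz inequality gives
\[
L\delta\le\E_{n\in[N]}\Bigl\langle y_n,\sum_ie(-\theta_i(n))h_i\Bigr\rangle\le\bigl(L+L^2\delta^2/2\bigr)^{1/2}.
\]
Hence $L\le2\delta^{-2}$. Take a maximal such family. Every phase $\theta$ with a large average then has $|S_N(\theta-\theta_i)|>\delta^2/2$ for some $i$, and \eqref{e:weyl} applies.
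\end{proof}

For a polynomial orbit, one set $\Xi$ serves for all scales.

\begin{proposition}\label{p:phases}
Let $U\in\UU_{d,D}$, $\|v\|\le1$, $0<\delta<1/2$ and $N_*\in\NN$. There are $\lambda\le C\delta^{-C}$ and $\Xi\subset\T^D$ with $|\Xi|\le\lambda$ such that, for all $N\le N_*$,
\[
\|A_N^\theta v\|>\delta\quad\Longrightarrow\quad\theta\in\Xi+\mathcal B_N(\lambda).
\]
The constant $C$ does not depend on $N_*$.
\end{proposition}

\begin{proof}
We induct on $d$. Let $d=0$. Then $U(n)=\bigoplus_be(\xi_b(n))W_b$ with constant unitaries $W_b$. Writing $v=(v_b)_b$, we have
\[
\|A_N^\theta v\|^2=\int_{\T^D}|S_N(\theta+\xi)|^2\,d\sigma(\xi),
\]
where $\sigma$ puts mass $\|v_b\|^2$ at $\xi_b$. Take $\lambda$ and $\mathcal R$ from \eqref{e:weyl} with $\eta=\delta/2$. Call a box $\zeta+\mathcal B_N(\lambda)$ \emph{heavy} if its $\sigma$-measure is at least $\delta^2/(2\lambda)$. If $\|A_N^\theta v\|>\delta$, then $|S_N(\theta+\xi)|\ge\delta/2$ on a set of $\sigma$-measure at least $\delta^2/2$. So the box $r-\theta+\mathcal B_N(\lambda)$ is heavy for some $r\in\mathcal R$.

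Go through $N=N_*,\dots,1$. At each scale, select heavy boxes disjoint from all those already selected, for as long as this is possible. At most $2\lambda\delta^{-2}$ boxes are selected. Every heavy box of scale $N$ meets a selected box of some scale $N'\ge N$, and the two centers then differ by an element of $\mathcal B_N(2\lambda)$. So we may take for $\Xi$ the set of points $r-\zeta$, where $r\in\mathcal R$ and $\zeta$ is a selected center, after enlarging $\lambda$.

Now let $d\ge1$, and apply Lemma \ref{l:reduce} with $\eta=\delta/4$. Suppose that $\|A_N^\theta v\|>\delta$. If $N$ lies in none of the intervals $[\eta^2M_a,M_a]$, then \eqref{e:reduce} gives $\|A_N^\theta(U_a)v_a\|>\eta^2$ for some $a$. These pairs $(N,\theta)$ are handled by $L$ applications of the inductive hypothesis.

Otherwise, \eqref{e:lip} gives $\|A_{N'}^\theta v\|>\delta/2$ for a point $N'\in[N/2,N]$ of a fixed $\eta$-grid in one of those intervals. There are $O(\eta^{-3}\log(1/\eta))$ grid points in all, and we apply Lemma \ref{l:single} at each of them. Since $\mathcal B_{N'}(\lambda)\subset\mathcal B_N(2^D\lambda)$, the union of all the sets obtained has the required property.
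\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hilbert}(ii) for $w=1$]
It suffices to cover the vectors with $N\le N_*$ by $O(\delta^{-C})$ balls of radius $O(\delta)$, uniformly in $N_*$. Indeed, this bounds the size of every finite separated subset of the full set.

Take $\lambda$ and $\Xi$ from Proposition \ref{p:phases}. One ball contains all the vectors of norm at most $\delta$. For any other vector $A_N^\theta v$ we have $e(\theta(n))=e(\theta_0(n))e(b(n/N))$, where $\theta_0\in\Xi$ and $b\in\Theta_D$ has coefficients bounded by $\lambda$. Rounding these coefficients to multiples of $\delta$ costs $O(\delta)$ and leaves $O((\lambda/\delta)^D)$ choices of $b$. So we may fix $\theta_0$ and $b$, and it remains to cover the sequence
\[
Y_N=\E_{n\in[N]}\chi(n/N)y_n,\qquad\chi(t)=e(b(t)),\quad y_n=e(\theta_0(n))U(n)v.
\]
Here $|\chi'|\lesssim\lambda$ on $[0,1]$. With $Z(t)=t^{-1}\sum_{1\le n\le t}y_n$, summation by parts gives
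\begin{equation}\label{e:parts}
Y_N=\chi(1)Z(N)-\int_0^1\chi'(t)\,t\,Z(tN)\,dt.
\end{equation}

Put $\eta=\delta/\lambda$. By Proposition \ref{p:jump}, we can split $\NN$ greedily into $O(\eta^{-C})$ intervals so that $\|Z(N)-Z(M)\|\le\eta$ whenever $N$ lies in the interval with left endpoint $M$.

Suppose first that $N\ge\eta^{-2}$ and that $[\eta N/2,N]$ contains no left endpoint. Let $M$ be the left endpoint of the interval containing $N$. Then $Z(tN)=Z(M)+O(\eta)$ for $\eta\le t\le1$, and \eqref{e:parts} gives
\[
Y_N=\Bigl(\int_0^1\chi\Bigr)Z(M)+O(\lambda\eta).
\]
These vectors lie in $O(\eta^{-C})$ balls of radius $O(\delta)$.

The remaining $N$ lie in $[1,\eta^{-2}]$, or in $[M,2M/\eta]$ for a left endpoint $M$. Take an $\eta$-grid in each of these ranges. There are $O(\eta^{-C})$ grid points in all, and $\|Y_N-Y_{N'}\|\lesssim\lambda\eta=\delta$ when $N'\le N\le(1+\eta)N'$. This completes the covering.
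\end{proof}

\subsection{The Primes}

\begin{proof}[Proof of Theorem \ref{t:hilbert} for $w=\Lambda$]
Fix $\epsilon>0$. We may assume that $\delta$ is small in terms of $\epsilon,d,D$. Put
\[
s=\max(d,D)+1,\qquad Q=\delta^{-2^{s+1}},\qquad N_0=\exp(\delta^{-\epsilon}).
\]
For $N\ge N_0$ we have $Q<\exp((\log N)^{1/10})$. Apply Lemma \ref{l:vdc} to $e(\theta)U$, and Proposition \ref{p:HB} with $A=1/\epsilon$. We obtain, uniformly in $\theta\in\Theta_D$ and $N\ge N_0$,
\begin{equation}\label{e:model}
A_{N,\Lambda}^\theta v=\E_{n\in[N]}\Lambda_{\le Q}(n)e(\theta(n))U(n)v+O_\epsilon(\delta)=\Pi A_N^\theta(\widetilde U)\widetilde v+O_\epsilon(\delta).
\end{equation}
Here, with $a/q$ ranging over the reduced fractions in $(0,1]$ with $q\le Q$,
\[
\widetilde U(n)=\bigoplus_{a/q}e(an/q)U(n),\qquad\widetilde v=(v)_{a/q},\qquad\Pi\bigl((y_{a/q})\bigr)=\sum_{a/q}\frac{\mu(q)}{\varphi(q)}y_{a/q}.
\]
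The sequence $\widetilde U$ has degree at most $\max(d,1)$, and $\|\widetilde v\|,\|\Pi\|\le Q$. Apply the case $w=1$ to $\widetilde U$ and $\widetilde v/Q$, at precision $\delta/Q^2$. By \eqref{e:model}, the range $N\ge N_0$ needs $O(\delta^{-C})$ balls of radius $O_\epsilon(\delta)$. For each $\theta$, it also carries $O(\delta^{-C})$ jumps larger than a suitable $O_\epsilon(\delta)$.

For $N<N_0$ we use Chebyshev's bound $\E_{n\in[N]}\Lambda(n)\lesssim1$. Rounding the coefficients of $\theta$ to multiples of $\delta N_0^{-D}$ changes $A_{N,\Lambda}^\theta v$ by $O(\delta)$. So this range needs at most $N_0(2N_0^D/\delta)^D=\exp(O_\epsilon(\delta^{-\epsilon}))$ balls. Rescaling $\delta$ proves (ii). For (i), take $\epsilon=1$ and note that
\[
\sum_{N<N_0}\|A_{N+1,\Lambda}^\theta v-A_{N,\Lambda}^\theta v\|\lesssim\sum_{N\le N_0+1}\frac{1+\Lambda(N)}N\lesssim\delta^{-1}.
\]
Thus there are $O(\delta^{-2})$ jumps below $N_0$, and at most one jump straddles $N_0$.
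\end{proof}

\section{Proof of the Pointwise Theorems}

We use three standard facts about the Gaussian space $H$; see \cite[Chapters 3--5]{Janson}. Let $H_{\mathbb C}$ be its complexification.
\begin{enumerate}
\item[(a)] The Wick product $\xi_1\otimes\dots\otimes\xi_l\mapsto{:}\xi_1\cdots\xi_l{:}$ extends to a bounded linear map from the Hilbert tensor power $H_{\mathbb C}^{\otimes l}$ to $L^2(X)$.
\item[(b)] For $\xi_1,\dots,\xi_r\in H$,
\[
\xi_1\cdots\xi_r=\sum_\gamma\Bigl(\prod_{(i,j)\in\gamma}\langle\xi_i,\xi_j\rangle\Bigr)\ {:}\prod_{l\text{ unmatched}}\xi_l{:}\,,
\]
where $\gamma$ runs over the collections of disjoint pairs $i<j$ from $[r]$, including the empty collection.
\item[(c)] If $Y$ is a polynomial of degree at most $r$ in elements of $H$, then $\|Y\|_p\lesssim p^{r/2}\|Y\|_2$ for all $p\ge2$. This is a consequence of Nelson's hypercontractivity.
\end{enumerate}

\subsection{Linearization and Chaining}

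\begin{lemma}\label{l:wick}
Under the hypotheses of Theorem \ref{t:holder}, there are a unitary sequence $U$ of finite degree on a Hilbert space $\HH$, a vector $v$ with $\|v\|\le1$, and a bounded linear map $\Pi\colon\HH\to L^2(X)$ such that
\[
\prod_{j=1}^kf_j\circ g_j(n)=\Pi\,U(n)v\qquad(n\in\Z).
\]
\end{lemma}

\begin{proof}
Sequences of the required form are closed under linear combinations, by taking direct sums. Allowing repetitions among the $g_j$, we may therefore assume that the product is $\prod_{j=1}^r\xi_j\circ g_j(n)$ with $\xi_j\in H$. Let $\pi(g)\xi=\xi\circ g^{-1}$, a unitary representation of $G$ on $H_{\mathbb C}$. By (b), the product is a finite sum of terms
\[
\Bigl(\prod_{(i,j)\in\gamma}\bigl\langle\pi\bigl(g_j(n)g_i(n)^{-1}\bigr)\xi_i,\xi_j\bigr\rangle\Bigr)\ {:}\prod_{l\text{ unmatched}}\pi\bigl(g_l(n)^{-1}\bigr)\xi_l{:}\,.
\]
Such a term equals $\Pi_\gamma U_\gamma(n)v_\gamma$, where
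\[
U_\gamma(n)=\bigotimes_{(i,j)\in\gamma}\pi\bigl(g_j(n)g_i(n)^{-1}\bigr)\otimes\bigotimes_l\pi\bigl(g_l(n)^{-1}\bigr),\qquad v_\gamma=\bigotimes_{(i,j)\in\gamma}\xi_i\otimes\bigotimes_l\xi_l.
\]
The map $\Pi_\gamma$ takes the inner product of the factor indexed by $(i,j)$ with the fixed vector $\xi_j$, and applies the Wick product to the remaining factors. It is bounded by (a). Since $G$ is nilpotent, Leibman's theorem shows that $g_jg_i^{-1}$ and $g_l^{-1}$ have finite degree. Hence so does $U_\gamma$.
\end{proof}

\begin{lemma}\label{l:chain}
Let $r\ge1$, and let $\mathcal S$ be a countable set of polynomials of degree at most $r$ in elements of $H$. Suppose that, for $0<\delta<1/2$, the set $\mathcal S$ can be covered by $\exp(O(\delta^{-1/(2r)}))$ balls of radius $\delta$ in $L^2(X)$. Then there is $K\in L^2(X)$ such that, for almost every $x$,
\[
|Y(x)-Y'(x)|\le K(x)\|Y-Y'\|_2^{1/2}\qquad\text{for all }Y,Y'\in\mathcal S.
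\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $r$ and $\mathcal S$. By scaling, assume that $\mathcal S$ has diameter at most $1$. For $j\ge0$ choose $\mathcal S_j\subset\mathcal S$ with $\log|\mathcal S_j|\lesssim2^{j/(2r)}$, and a map $\rho_j\colon\mathcal S\to\mathcal S_j$ with $\|\rho_jY-Y\|_2\le2^{-j}$. Let $K_j(x)$ be the maximum of $|Y(x)-Y'(x)|$ over the pairs $Y,Y'\in\mathcal S_j\cup\mathcal S_{j+1}$ with $\|Y-Y'\|_2\le3\cdot2^{-j}$. Apply (c) with $p=2\cdot2^{j/(2r)}$. This gives
\[
\|K_j\|_2\le\|K_j\|_p\lesssim|\mathcal S_j\cup\mathcal S_{j+1}|^{2/p}\,p^{r/2}\,2^{-j}\lesssim2^{-3j/4}.
\]
So $K'=\sum_j2^{j/2}K_j$ belongs to $L^2(X)$.

Since $\sum_j\|\rho_jY-Y\|_2<\infty$ and $\mathcal S$ is countable, outside one null set we have $\rho_jY(x)\to Y(x)$ for every $Y\in\mathcal S$. We may also assume there that members of $\mathcal S$ at distance zero agree. Given $Y,Y'$ with $2^{-j-1}<\|Y-Y'\|_2\le2^{-j}$, telescoping gives
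\[
|Y(x)-Y'(x)|\le K_j(x)+2\sum_{i\ge j}K_i(x)\le3\cdot2^{-j/2}K'(x).
\]
Take $K=5K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:holder}]
The functions $B_N^\theta$ are polynomials in elements of $H$, of degree at most some fixed $r\ge1$. By Lemma \ref{l:wick}, $B_N^\theta=\Pi A_{N,w}^\theta v$. Theorem \ref{t:hilbert}(ii), with $\epsilon=1/(2r)$, shows that Lemma \ref{l:chain} applies to the set of those $B_N^\theta$ for which $\theta$ has rational coefficients. This gives \eqref{e:holder} for rational $\theta,\theta'$. For fixed $x,N,M$, both sides of \eqref{e:holder} are continuous in the coefficients. So the inequality holds for all $\theta,\theta'\in\Theta_D$, with the same exceptional set.

By \eqref{e:holder}, a $\delta$-jump of $B_N^\theta(x)$ is a jump of $A_{N,w}^\theta v$ of size greater than $\delta^2/(K(x)^2\|\Pi\|)$. Now \eqref{e:pointjump} follows from Theorem \ref{t:hilbert}(i).
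\end{proof}

\subsection{Passing to Bounded Functions}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $w\in\{1,\Lambda\}$. Call a sequence of functions $(a_n)$ \emph{good} if, for almost every $x$, the averages $\E_{n\in[N]}w(n)e(\theta(n))a_n(x)$ converge for all $\theta\in\R[n]$. Good sequences form a vector space. By the prime number theorem, a bounded numerical sequence has convergent $\Lambda$-weighted averages exactly when its averages along $(p_n)$ converge. So we must show that $a_n=\prod_jf_j\circ g_j(n)$ is good.

We use the following criterion. Suppose that for every $\epsilon>0$ there are a good sequence $(a_n')$ and functions $R_n$ with
\begin{equation}\label{e:criterion}
|a_n-a_n'|\le R_n,\qquad\int_X\limsup_{N\to\infty}\E_{n\in[N]}w(n)R_n\,d\nu\le\epsilon.
\end{equation}
Then $(a_n)$ is good. Indeed, for almost every $x$ and all $\theta$, the limiting oscillation of the averages of $a_n(x)$ is at most twice the integrand. The infimum of these integrands along a sequence $\epsilon\to0$ vanishes almost everywhere. Note also that if $(R_n)$ is itself good, then by Fatou's lemma the integral in \eqref{e:criterion} is at most $\sup_n\int R_n\,d\nu$.

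\smallskip
\emph{Step 1: polynomials.} If the $f_j$ are polynomials in elements of $H$, apply \eqref{e:pointjump} for $D=1,2,\dots$. The constant term of $\theta$ plays no role, so $(a_n)$ is good.

\smallskip
\emph{Step 2: exponentials.} Let $f_j=\exp(i\xi_j)$ with $\xi_j\in H$. Then $a_n=\exp(iu_n)$, where $u_n=\sum_j\xi_j\circ g_j(n)$ is a centered Gaussian variable of standard deviation at most $\kappa=\sum_j\|\xi_j\|_2$. Take
\[
a_n'=\sum_{l<2m}\frac{(iu_n)^l}{l!},\qquad R_n=\frac{u_n^{2m}}{(2m)!}.
\]
Both sequences are good by Step 1, and $\int R_n\le\kappa^{2m}/(2^mm!)$, which tends to $0$ as $m\to\infty$. So $(a_n)$ is good. By linearity, the same holds when the $f_j$ are trigonometric polynomials in elements of $H$.

\smallskip
\emph{Step 3: continuous functions.} From now on assume that $|f_j|\le1$. If also $|f_j'|\le1$, then
\begin{equation}\label{e:telescope}
\Bigl|\prod_jf_j\circ g_j(n)-\prod_jf_j'\circ g_j(n)\Bigr|\le\sum_j|f_j-f_j'|\circ g_j(n).
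\end{equation}
Let $F\colon\R^m\to\mathbb C$ be continuous with $|F|\le1$, and let $L\ge1$. Extend the restriction of $F$ to $[-L,L]^m$ to a continuous periodic function bounded by $1$, and take a Fej\'er mean of high order. This gives a trigonometric polynomial $F'$ with $|F'|\le1$ and
\[
|F(y)-F'(y)|\le L^{-1}+2L^{-2}|y|^2\qquad(y\in\R^m).
\]
Do this for each $f_j$. Then \eqref{e:telescope} has a majorant $R_n$ which is good by Step 1 and has integral $O(1/L)$, uniformly in $n$. By Step 2 and the criterion, $(a_n)$ is good when the $f_j$ are bounded continuous functions of finitely many elements of $H$.

\smallskip
\emph{Step 4: regular functions.} By linearity we may take the $f_j$ to be real. For $F\colon\R^m\to[-1,1]$, the functions
\[
F_L^-(y)=\inf_{y'}\bigl(F(y')+L|y-y'|\bigr),\qquad F_L^+(y)=\sup_{y'}\bigl(F(y')-L|y-y'|\bigr)
\]
are continuous and satisfy $-1\le F_L^-\le F\le F_L^+\le1$. As $L\to\infty$, both converge to $F$ at its points of continuity. Approximate each $f_j$ by means of $F_L^-$, and bound the error by $F_L^+-F_L^-$. The resulting majorant in \eqref{e:telescope} is good by Step 3. Its integral does not depend on $n$, and tends to $0$ by dominated convergence. This proves the first assertion of the theorem.

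\smallskip
\emph{Step 5: arbitrary bounded functions.} Let $g$ be a polynomial sequence in $G$, and let $t_n=n$ or $t_n=p_n$ according as $w=1$ or $w=\Lambda$. The maximal inequality
\[
\Bigl\|\sup_N\E_{n\in[N]}|f|\circ g(t_n)\Bigr\|_{L^2(X)}\lesssim_g\|f\|_{L^2(X)}
\]
holds on every system, in both cases, when $G$ is abelian \cite{B89,Trojan}. It holds for $t_n=n$ when $G$ has step two \cite{IMMS}. Since $H$ generates the $\sigma$-algebra, each $f_j$ is an $L^2$ limit of regular functions $f_j'$ with $|f_j'|\le1$. Let $R_n$ be the right side of \eqref{e:telescope}. It is bounded, so its $w$-weighted averages and its averages along $(t_n)$ have the same upper limit. The integral in \eqref{e:criterion} is therefore $\lesssim\sum_j\|f_j-f_j'\|_2$, and the criterion completes the proof.
\end{proof}

\end{document}
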